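\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\fd}[1]{|#1\rangle}
\newcommand{\bd}[1]{\langle #1|}
\newcommand{\fb}[1]{|#1]}
\newcommand{\mmax}{\mathsf{max}}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\title{Algebraic Termination Proofs without Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Newman's lemma is proved in modal Kleene algebra by one short
calculation with tests. The known proof in this setting forms a
supremum and therefore assumes a complete test algebra. The new one
writes down an explicit test of counterexamples and shows that each of
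them has a successor of the same kind. It needs no suprema, so the
lemma holds in every modal Kleene algebra. The same pattern proves the
wellfounded union theorem, without a divergence operator, and the
correspondence between Noetherity and L\"ob's formula. All proofs
start from the axioms.
\end{abstract}

\section{Introduction}\label{S:intro}

Modal Kleene algebras combine the regular operations on actions with
image and preimage operators on sets of states. Desharnais, M\"oller
and Struth~\cite{DMS04,DMS11} developed them into a calculus of
termination. Their article~\cite{DMS11} contains three theorems: the
correspondence between Noetherity and L\"ob's formula, the wellfounded
union theorem of Bachmair and Dershowitz, and Newman's lemma for two
commuting actions. The last of these is the principal application. It
has the most involved proof, and it is the only one that asks for a
complete test algebra. That assumption is still present in the later
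work of Calk, Goubault, Malbos and Struth~\cite{CGMS22}.

Our main contribution is a simpler proof of Newman's lemma
(Theorem~\ref{T:newman}), which also removes the assumption. It rests
on two observations.
\begin{enumerate}
\item The induction need not range over all branchings. It is enough to
  fix one test $p$ and to show that $b$-steps never leave the test
  $u=\fd{a^*}\bd{b^*}p$.
\item The states at which this fails form the test $u-\fb{b^*}u$. This
  is a term of the algebra, so no supremum is needed to construct it.
  One use of local commutation shows that it has no maximal state.
\end{enumerate}
We are not aware of an earlier proof in modal Kleene algebra that
avoids completeness.

As a second contribution we prove the other two theorems
of~\cite{DMS11} by the same pattern, each in a few lines. Here the gain
is economy, and we claim no new statements.

Sections~\ref{S:semirings} to~\ref{S:noether} give the definitions and
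derive every modal law that we use. Sections~\ref{S:loeb},
\ref{S:union} and~\ref{S:newman} prove the three theorems, each next to
a discussion of earlier work. These three sections are independent of
one another. Section~\ref{S:conclusion} concludes.

\section{Modal Semirings}\label{S:semirings}

The definitions and notation are those of~\cite{DMS11}.

\subsection{Idempotent Semirings and Tests}

An \emph{idempotent semiring} is a semiring $(S,+,\cdot,0,1)$ in which
$a+a=a$. It is ordered by $a\le b\Leftrightarrow a+b=b$; sums are
joins, $0$ is least and multiplication is isotone. A \emph{test} is an
element $p\le 1$ for which there is an element $\neg p$ with
$p+\neg p=1$ and $p\,\neg p=0=\neg p\,p$. As is well known, the tests
form a Boolean algebra with join $+$ and meet $\cdot$. The letters
$a,b,c$ denote arbitrary elements, $p,q,r,u,v$ denote tests, and $p-q$
abbreviates $p\,\neg q$. By Boolean algebra,
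\begin{equation}\label{eq:shunt}
  p\le q+r
  \;\Leftrightarrow\; p-q\le r
  \;\Leftrightarrow\; \neg q\le\neg p+r .
\end{equation}
In particular, $u\le v+(u-v)$.

\subsection{Modal Operators}

\begin{defi}
A \emph{modal semiring} is an idempotent semiring with maps $\fd a$ and
$\bd a$ on its tests, for each element $a$, such that
\begin{gather}
  \fd ap\le q\Leftrightarrow\neg q\,a\,p\le 0,\qquad
  \bd ap\le q\Leftrightarrow p\,a\,\neg q\le 0,
  \tag{dia1}\label{eq:dia1}\\
  \fd{ab}p=\fd a\fd bp,\qquad \bd{ab}p=\bd b\bd ap.
  \tag{dia2}\label{eq:dia2}
\end{gather}
The \emph{forward box} is defined by $\fb ap=\neg\fd a\neg p$.
\end{defi}

For a relation $a$ and a set $p$ of states, $\bd ap$ is the set of
$a$-successors of $p$. A state lies in $\fd ap$ if some of its
$a$-successors is in $p$, and in $\fb ap$ if all of them are. Operators
are compared pointwise.

\begin{lem}\label{L:modal}
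The following laws hold in every modal semiring.
\begin{enumerate}
\item $\fd a(p+q)=\fd ap+\fd aq$, \ $\fd{a+b}p=\fd ap+\fd bp$, \
  $\fd a0=0$ and $\fd 1p=p$, and likewise for backward diamonds. Hence
  diamonds are isotone in both arguments.
\item $\bd ap\le q\Leftrightarrow p\le\fb aq$.
\item $p\le q+r\Rightarrow\fb ap\le\fb aq+\fd ar$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By~\eqref{eq:dia1}, $\fd a(p+q)\le r$ means
$\neg r\,a\,p+\neg r\,a\,q\le 0$, that is, $\fd ap\le r$ and
$\fd aq\le r$. So the two sides of the first law have the same upper
bounds. The second law is obtained in the same way. The other two
follow from $a0=0$ and $\neg r\,p\le0\Leftrightarrow p\le r$. Backward
diamonds are symmetric.

(2) The right-hand side says $\fd a\neg q\le\neg p$.
By~\eqref{eq:dia1}, both sides are thus equivalent to
$p\,a\,\neg q\le0$.

(3) From $\neg q\le\neg p+r$ and (1) we get
$\fd a\neg q\le\fd a\neg p+\fd ar$. This is the claim,
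by~\eqref{eq:shunt}.
\end{proof}

Part (1) will be used without mention. We call Part (2) the
\emph{Galois connection}.

\section{Modal Kleene Algebras}\label{S:ka}

\begin{defi}[\cite{Kozen94,DMS11}]
A \emph{modal Kleene algebra} is a modal semiring with an operation
${}^*$ that satisfies the left and right unfold and induction axioms
\[
\begin{array}{l@{\qquad}l}
 1+aa^*\le a^*, & b+ac\le c\Rightarrow a^*b\le c,\\
 1+a^*a\le a^*, & b+ca\le c\Rightarrow ba^*\le c.
\end{array}
\]
We write $a^+=aa^*$.
\end{defi}

The operators written $\fd a^*$ and $\fd a^+$ in~\cite{DMS11} are
$\fd{a^*}$ and $\fd{a^+}$. We need only the following facts about the
star.

\begin{lem}\label{L:star}
The following laws hold in every modal Kleene algebra.
\begin{enumerate}
\item $\fd{a^*}p=p+\fd a\fd{a^*}p$ \ and \
  $\fb{a^*}p=p\cdot\fb a\fb{a^*}p$.
\item $\fd{a^*}\fd{a^*}p=\fd{a^*}p$.
\item $p+\bd a\bd{a^*}p\le\bd{a^*}p$.
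\end{enumerate}
\end{lem}

\begin{proof}
Let $c=1+aa^*$. Then $c\le a^*$, so $1+ac\le c$, and left induction
gives $a^*=c$. Left induction also turns $a^*+aa^*\le a^*$ into
$a^*a^*\le a^*$, and equality holds because $1\le a^*$. Now apply
diamonds and~\eqref{eq:dia2} to $a^*=1+aa^*$, $a^*a^*=a^*$ and
$1+a^*a\le a^*$. The law for the box is the De Morgan dual of that for
the diamond.
\end{proof}

\section{Termination via Noetherity}\label{S:noether}

\begin{defi}
An element $a$ of a modal semiring is \emph{Noetherian} if
$p\le\fd ap$ implies $p=0$ for all tests $p$. Equivalently, the
\emph{maximal part} $\mmax_a\,p=p-\fd ap$ vanishes only for $p=0$.
\end{defi}

The \emph{divergence} $\nabla a$ is the greatest test $p$ with
$p\le\fd ap$, if there is one. When it exists, $a$ is Noetherian iff
$\nabla a=0$. None of our three theorems assumes its existence.

We apply Noetherity in the following form.

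\begin{lem}\label{L:ind}
Let $c$ be Noetherian and $r=u-v$. If $u\le v+\fd cr$, then $u\le v$.
\end{lem}

\begin{proof}
By~\eqref{eq:shunt} the assumption says $r\le\fd cr$. Hence $r=0$.
\end{proof}

Each proof below chooses $u$ and $v$, unfolds $u$, and splits it under
a modal operator by means of $u\le v+r$.

\section{Termination via L\"ob's Formula}\label{S:loeb}

The algebraic link between Noetherity and L\"ob's formula is due to
Goldblatt~\cite{Goldblatt85}, and~\cite[Section~5]{DMS11} carries it
over to Kleene algebra. The argument below is that
of~\cite{DMS11} with the outer diamond postponed to the last step.

\begin{defi}
An element $a$ of a modal Kleene algebra is \emph{pre-L\"obian} if
$\fd a\le\fd{a^+}\,\mmax_a$.
\end{defi}

\begin{thm}\label{T:loeb}
In a modal Kleene algebra, the Noetherian elements are precisely the
pre-L\"obian ones.
\end{thm}

\begin{proof}
Let $a$ be Noetherian. For a test $u$ put $v=\fd{a^*}\mmax_a\,u$ and
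$r=u-v$. By Lemma~\ref{L:star}(1),
\[
 u\le\mmax_a\,u+\fd au\le\mmax_a\,u+\fd av+\fd ar=v+\fd ar .
\]
So $u\le v$ by Lemma~\ref{L:ind}, whence
$\fd au\le\fd av=\fd{a^+}\mmax_a\,u$.

Conversely, let $a$ be pre-L\"obian and $p\le\fd ap$. Then
$\mmax_a\,p=0$ and $p\le\fd ap\le\fd{a^+}0=0$.
\end{proof}

\section{Additivity of Termination}\label{S:union}

The wellfounded union theorem goes back to Bachmair and
Dershowitz~\cite{BD86}. Doornbos, Backhouse and van der
Woude~\cite{DBW97} proved it for relations under a weaker commutation
condition. In~\cite[Section~10]{DMS11} it is stated for algebras in
which all divergences exist. The proof there passes through
semi-commutation, Noetherity of $b^*a$ and a denesting law for
$\nabla(a+b)$. We can bypass these steps by closing the given test
under $(a+b)^*$. Such a closure also appears in Weber's relational
proof~\cite{Weber15} of a lemma from~\cite{BD86}.

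\begin{defi}
In a modal Kleene algebra, $a$ \emph{d-quasi-commutes} over $b$ if
$\fd b\fd a\le\fd a\fd{(a+b)^*}$.
\end{defi}

\begin{thm}\label{T:union}
Let $a$ d-quasi-commute over $b$ in a modal Kleene algebra. Then $a+b$
is Noetherian iff both $a$ and $b$ are.
\end{thm}

\begin{proof}
Write $c=a+b$. If $c$ is Noetherian then so are $a$ and $b$, since
$\fd a,\fd b\le\fd c$.

Let $a$ and $b$ be Noetherian and let $p\le\fd cp$. Put $u=\fd{c^*}p$,
$v=\fd au$ and $r=u-v$. By Lemma~\ref{L:star}(1) we have $p\le u$,
hence $p\le\fd cu$, and so $u=p+\fd cu=\fd cu$. By d-quasi-commutation
and Lemma~\ref{L:star}(2), $\fd bv\le\fd a\fd{c^*}u=v$. Therefore
\[
 u=v+\fd bu\le v+\fd bv+\fd br=v+\fd br .
\]
As $b$ is Noetherian, Lemma~\ref{L:ind} gives $u\le v=\fd au$. As $a$
is Noetherian, $u=0$, and thus $p=0$.
\end{proof}

Where divergences exist, the conclusion reads
$\nabla(a+b)\le0\Leftrightarrow\nabla a+\nabla b\le0$, which is the
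form given in~\cite{DMS11}.

\section{Newman's Lemma}\label{S:newman}

The usual proof of Newman's lemma~\cite{Newman42} is Huet's~\cite{Huet80}.
It fills a branching with three tiles, one from local confluence and
two from the induction hypothesis. Calculational proofs of the version
for two actions have been given with residuals in~\cite{DBW97} and with
modal operators in~\cite{DMS04,DMS11}. The latter follow the three
tiles, and~\cite{CGMS22} extends them to higher dimensions. Their
induction predicate compares two operators, so it quantifies over all
tests. Turning it into a single test takes a residual or a supremum,
and a modal Kleene algebra need not have either.

Our argument is closer in spirit to that of
Barendregt~\cite{Barendregt84}, who shows that a state with two normal
forms has a successor with two normal forms. That proof treats a single
relation, and normal forms do not serve for commutation of two. We
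replace them by a test that is closed under $b$-steps.

\begin{defi}
Elements $a$ and $b$ of a modal Kleene algebra
\begin{enumerate}
\item \emph{d-commute} if $\bd{b^*}\fd{a^*}\le\fd{a^*}\bd{b^*}$;
\item \emph{locally d-commute} if $\bd b\fd a\le\fd{a^*}\bd{b^*}$.
\end{enumerate}
\end{defi}

The next theorem is that of~\cite[Section~11]{DMS11} with the
completeness assumption deleted.

\begin{thm}\label{T:newman}
Let $a$ and $b$ be locally d-commuting elements of an arbitrary modal
Kleene algebra. If $a+b$ is Noetherian, then $a$ and $b$ d-commute.
\end{thm}

\begin{proof}
Fix a test $p$ and put
\[
 q=\bd{b^*}p,\qquad u=\fd{a^*}q,\qquad v=\fb{b^*}u,\qquad r=u-v .
\]
It suffices to show $u\le v$. Indeed, $p\le q$ then gives
$\fd{a^*}p\le\fb{b^*}u$, which the Galois connection turns into the
claim $\bd{b^*}\fd{a^*}p\le u$.

The Galois connection also gives $\bd{b^*}v\le u$. So, by
Lemma~\ref{L:star} and local d-commutation,
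\begin{equation}\label{eq:tile}
 \bd bq\le q\le u,\qquad
 \bd b\fd av\le\fd{a^*}\bd{b^*}v\le\fd{a^*}u=u .
\end{equation}
Hence
\begin{align*}
 u&=q+\fd au
   &&\text{Lemma~\ref{L:star}(1)}\\
  &\le q+\fd av+\fd ar
   &&u\le v+r\\
  &\le\fb bu+\fd ar
   &&\text{\eqref{eq:tile} and the Galois connection}\\
  &\le\fb bv+\fd br+\fd ar
   &&u\le v+r\text{ and Lemma~\ref{L:modal}(3).}
\end{align*}
Take the meet with $u$. Since $u\cdot\fb bv=v$ by
Lemma~\ref{L:star}(1), we obtain
\begin{equation}\label{eq:key}
 u\le v+\fd{a+b}r ,
\end{equation}
and $u\le v$ follows by Lemma~\ref{L:ind}.
\end{proof}

For relations the calculation can be read as follows. The set $q$ is
closed under $b$-steps, $u$ consists of the states with an $a$-path
into $q$, and $r$ consists of the states of $u$ with a $b$-path out of
$u$. Let $x\in r$, and let $y$ be the next state on such a $b$-path. If
$y\in u$, then $y\in r$. If $y\notin u$, then $x\notin q$, so $x$ has
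an $a$-successor $x'\in u$. Local commutation supplies one tile:
\[
\xymatrix{
 x\ar[r]^{a}\ar[d]_{b} & x'\ar@{-->}[d]^{b^*}\\
 y\ar@{-->}[r]_{a^*} & z
}
\]
Here $z\notin u$ because $y\notin u$, and therefore $x'\in r$. In both
cases $x$ has a successor in $r$, which termination forbids.

The proof in~\cite{DMS11} introduces a relativised commutation
predicate and takes the supremum of the tests that satisfy it. It uses
complete additivity to show that the supremum satisfies it too,
transfers the induction hypothesis to successor sets, and derives two
laws for moving tests across diamonds. Only then does it compose the
three tiles. None of these steps occurs above. Local d-commutation is
applied to the single test $v$, and Noetherity to the single test $r$.

Termination was not used in deriving~\eqref{eq:key}. The same
calculation therefore shows that commutation can fail only at divergent
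states.

\begin{cor}\label{C:local}
Let $a$ and $b$ locally d-commute and let $\nabla(a+b)$ exist. Then,
for all tests $p$,
\[
 \bd{b^*}\bigl(\fd{a^*}p-\nabla(a+b)\bigr)\le\fd{a^*}\bd{b^*}p .
\]
\end{cor}

\begin{proof}
Keep the notation of the previous proof. By~\eqref{eq:key},
$r\le\fd{a+b}r$, so $u-v=r\le\nabla(a+b)$. Hence
$\fd{a^*}p-\nabla(a+b)\le u-\nabla(a+b)\le\fb{b^*}u$, and the Galois
connection applies.
\end{proof}

\section{Conclusion}\label{S:conclusion}

The three theorems of~\cite{DMS11} hold in all modal Kleene algebras,
and each follows by splitting one test into a part where the claim
holds and a remainder that Noetherity forces to vanish. For Newman's
lemma this replaces a second-order argument by a few first-order steps
from the axioms. The result now covers, for instance, all algebras with
a countably infinite test algebra, since no such Boolean algebra is
complete.

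The coherent Newman's lemma of~\cite{CGMS22} assumes both completeness
and a continuity property. It would be interesting to know whether an
explicit test of counterexamples can replace these assumptions as well.

\end{document}
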